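\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\S}{{\mathbb S}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Dcal}{{\mathcal D}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\oo}{{\bf 1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Polynomial Diffusions beyond Exponential Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

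\begin{abstract}
Uniqueness in law for a polynomial diffusion is known to follow from exponential moments. We show that these moments are needed only conditionally, one block of variables at a time, and that one may also condition on auxiliary Brownian motions. This yields uniqueness on arbitrary state spaces for models with log-normal tails and layered catalysts, without non-degeneracy or boundary conditions. The law of the process can be determined by its moments even when none of its finite-dimensional distributions is. We do not settle uniqueness for all polynomial diffusions, but we show that one Markov solution with a $C^1$ semigroup always suffices. Existence from a given point is shown to be undecidable.
\end{abstract}

\section{Introduction}

This paper extends the moment method for polynomial diffusions to processes that have no exponential moments. For a diffusion with affine drift and quadratic diffusion matrix, every joint moment can be computed from the coefficients. The basic question is whether the coefficients also determine the law. In a financial model, this amounts to asking whether non-polynomial payoffs have well-defined prices.

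Filipovi\'c and Larsson \cite{FL} prove uniqueness in three cases: when the diffusion matrix grows linearly on the state space, in dimension one, and for Lipschitz extensions of an autonomous component. The first case rests on exponential moments, and quadratic terms destroy these in two ways. A factor may act as a \emph{catalyst}, multiplying the variance of another factor, which produces stretched exponential tails. Or the noise may be multiplicative, which produces log-normal tails. In either situation the marginal laws can be indeterminate. Pathwise arguments are hard to apply, because the square root of the diffusion matrix is not Lipschitz at the boundary, and the boundary may be singular.

Our main result (Theorem~\ref{T:main}) handles both effects. Suppose the variables can be arranged in layers so that each layer has linear growth while the earlier ones stay bounded, up to a noise term generated by affine vector fields. Then uniqueness in law holds. Nothing is assumed about the geometry of the state space, the rank of the diffusion matrix, or the strength of the drift at the boundary, and the layers need not be autonomous. The proof uses a localization principle (Theorem~\ref{T:local}): once the whole path of one layer has been identified, the moment identities remain valid on every event defined by that path. Multiplicative noise is removed by adjoining its Brownian motion as a bottom layer.

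The layering hypothesis is a real restriction, and \emph{uniqueness for all polynomial diffusions remains open}. In particular, we do not treat cycles of catalysts on singular state spaces. We prove two results that need no such hypothesis. A single Markov solution with a $C^1$ semigroup excludes all other solutions (Theorem~\ref{T:C1}), whereas the usual argument by It\^o's formula requires $C^2$. And no algorithm decides whether a solution exists from a given point (Theorem~\ref{T:undecidable}).

Polynomial processes were introduced systematically in \cite{CKT}. If jumps are allowed, uniqueness can fail \cite{KK}. Catalytic networks on the orthant, including cyclic ones, are treated in \cite{DP}; see \cite{XX} for recent pathwise results. Stochastic invariance of closed sets is characterized in \cite{ABI}. Reducing a finite-dimensional moment problem to marginals and fibres is a classical idea; see \cite{Nussbaum,Petersen,PS,Marshall}. Theorem~\ref{T:local} is a version for infinitely many variables, and passing to the whole path is essential for us (Proposition~\ref{P:indet}). Removing noise by a stochastic flow goes back to Doss \cite{Doss} and Sussmann \cite{Sussmann}. The encoding behind Theorem~\ref{T:undecidable} is of the kind introduced by Richardson \cite{Richardson}; see also \cite{Laczkovich}.

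Section~\ref{S:def} fixes the setting, and Section~\ref{S:local} contains the localization principle. Uniqueness and existence are the subjects of Sections~\ref{S:unique} and~\ref{S:exist}. Examples follow in Section~\ref{S:ex}, and a consequence for pricing in Section~\ref{S:fin}. The longer proofs are in the appendix.

We write $|\cdot|$ for Euclidean and operator norms, $\S^d_+$ for the positive semidefinite matrices, and $DQ$ for the Jacobian of a map $Q$.

\section{Polynomial diffusions}\label{S:def}

Fix a set $E\subseteq\R^d$, an affine map $b:\R^d\to\R^d$, and a symmetric matrix $a$ of polynomials of degree at most two with $a\in\S^d_+$ on $E$. A \emph{solution} is a continuous $E$-valued semimartingale $X$ with deterministic initial value such that
\begin{equation}\label{eq:SDE}
X_t=X_0+\int_0^t b(X_s)\,\d s+M_t,\qquad \langle M\rangle_t=\int_0^t a(X_s)\,\d s,
\end{equation}
where $M$ is a local martingale. \emph{Uniqueness in law} means that any two solutions with the same initial value have the same law.

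The generator $\Gcal f=\frac12\tr(a\nabla^2f)+b^\top\nabla f$ preserves the polynomials of degree at most $n$, for each $n$. Every solution has moments of all orders, and for every polynomial $p$,
\begin{equation}\label{eq:moment}
\E[p(X_T)\mid\Fcal_t]=(\e^{(T-t)\Gcal}p)(X_t),\qquad t\le T.
\end{equation}
This is \cite[Theorem~3.1]{FL}, whose proof applies verbatim to polynomials on $\R^d$. A \emph{path polynomial} is a polynomial in finitely many of the variables $X^i_t$. By iterating \eqref{eq:moment}, its expectation depends only on $a$, $b$ and $X_0$.

\section{Localized exponential moments}\label{S:local}

In this section $(\Omega,\Fcal,\P)$ is any probability space, and $\Acal$ is an algebra of integrable real random variables that contains the constants.

\begin{definition}
A random vector $U$ has \emph{exponential moments locally on} a $\sigma$-field $\Dcal\subseteq\Fcal$ if for every $\eta>0$ there are $B\in\Dcal$ and $\varepsilon>0$ with $\P(B)>1-\eta$ and $\E[\e^{\varepsilon|U|}\oo_B]<\infty$.
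\end{definition}

By H\"older's inequality, a vector has this property if each of its components does.

\begin{theorem}\label{T:local}
Let $\Ucal_1,\dots,\Ucal_n\subseteq\Acal$. Set $\Dcal_0=\{\emptyset,\Omega\}$ and $\Dcal_k=\sigma(\Ucal_1\cup\dots\cup\Ucal_k)$. Suppose that $\Dcal_n=\Fcal$, and that for each $k$ every element of $\Ucal_k$ has exponential moments locally on $\Dcal_{k-1}$. Then:
\begin{enumerate}
\item[(i)] $\P$ is the only probability measure on $\Fcal$ that integrates the elements of $\Acal$ and gives them the same expectations as $\P$;
\item[(ii)] $\Acal$ is dense in $L^p(\P)$ for $1\le p<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\P'$ be another such measure. We show by induction on $k$ that
\begin{equation}\label{eq:resolved}
\E[F\oo_D]=\E'[F\oo_D]\qquad\text{for all } F\in\Acal,\ D\in\Dcal_k.
\end{equation}
For $k=0$ this is the hypothesis. Assume it for $k-1$. Fix $F\in\Acal$, $D\in\Dcal_{k-1}$, and a vector $U=(U_1,\dots,U_l)$ of elements of $\Ucal_k$. Choose $B\in\Dcal_{k-1}$ and $\varepsilon>0$ with $\P(B)>1-\eta$ and $\E[\e^{\varepsilon|U|}\oo_B]<\infty$.

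Since $|U|^{2j}\in\Acal$ for all $j$, the induction hypothesis gives $\P'(B)=\P(B)$ and
\[
\E'[\cosh(\varepsilon|U|)\oo_B]=\E[\cosh(\varepsilon|U|)\oo_B]<\infty.
\]
Let $\lambda\in\R^l$. By the Cauchy--Schwarz inequality, the function
\[
z\mapsto\E[F\oo_{D\cap B}\,\e^{iz\lambda^\top U}]-\E'[F\oo_{D\cap B}\,\e^{iz\lambda^\top U}]
\]
is holomorphic in a strip around the real axis. Its derivatives at zero vanish, because $F(\lambda^\top U)^j\in\Acal$ and $D\cap B\in\Dcal_{k-1}$. Hence it vanishes at $z=1$. Letting $\eta\to0$ removes $B$.

Uniqueness of Fourier transforms now gives \eqref{eq:resolved} for the sets $D\cap\{U\in H\}$ with $H$ Borel. These sets form a $\pi$-system that generates $\Dcal_k$, so the induction is complete. Take $k=n$ and $F=1$ to get $\P'=\P$.

(ii) Otherwise there is a nonzero $Z\in L^q(\P)$, for some $q>1$, with $\E[ZF]=0$ for all $F\in\Acal$. Then $\E[Z^+]=\E[Z^-]>0$. The probability measures $\d\P^\pm=Z^\pm\d\P/\E[Z^+]$ are mutually singular and agree on $\Acal$. By H\"older's inequality and absolute continuity, $\P^+$ satisfies the hypotheses of the theorem. This contradicts (i).
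\end{proof}

We verify the hypothesis with a stopped form of the usual exponential estimate; compare \cite[Theorem~3.3]{FL}.

\begin{lemma}\label{L:exp}
Let $Y$ be an $\R^n$-valued It\^o process with deterministic initial value, drift $\mu$ and covariance rate $\alpha$. Let $\tau$ be a stopping time such that $|\mu|+\tr\alpha\le C(1+|Y|)$ on $[0,\tau)$. Then for each $t$ there is $\varepsilon>0$ with $\E[\e^{\varepsilon|Y_{t\wedge\tau}|}]<\infty$.
\end{lemma}

\begin{proof}
Let $V=(1+|Y|^2)^{1/2}$. On $[0,\tau)$, the drift and the quadratic variation rate of $V$ are at most $cV$ for a constant $c$. With $\varepsilon(t)=\e^{-2ct}$, the drift of $\e^{\varepsilon(t)V_t}$ is at most
\[
\e^{\varepsilon V}V\big(\varepsilon'+c\varepsilon+\tfrac12c\varepsilon^2\big)\le0.
\]
The stopped process is thus a positive supermartingale, and $\varepsilon(t\wedge\tau)\ge\varepsilon(t)$.
\end{proof}

\section{Uniqueness}\label{S:unique}

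\begin{definition}\label{D:ladder}
A \emph{ladder} consists of affine maps $\xi_1,\dots,\xi_r:\R^d\to\R^d$, where $r\ge0$, polynomial maps $Q_k:\R^d\to\R^{n_k}$ for $1\le k\le m$, and matrices $A_{kj}\in\R^{n_k\times n_k}$. Writing $\rho_0=1$ and $\rho_k=1+|Q_1|+\dots+|Q_k|$, we require the following to hold on $E$, for some increasing function $\varphi$:
\begin{enumerate}
\item[(L0)] $\widehat a:=a-\sum_{j=1}^r\xi_j\xi_j^\top\in\S^d_+$;
\item[(L1)] for each $k$,
\[
|\Gcal Q_k|+\tr\big(DQ_k\,\widehat a\,DQ_k^\top\big)+\sum_{j=1}^r|DQ_k\,\xi_j-A_{kj}Q_k|^2\le\varphi(\rho_{k-1})\,\rho_k;
\]
\item[(L2)] $|x|\le\varphi(\rho_m(x))$.
\end{enumerate}
\end{definition}

Condition (L1) allows arbitrary dependence on the earlier layers. Within a layer it asks for linear growth, apart from the multiplicative noise $A_{kj}Q_k$. Our main theorem is proved in Appendix~\ref{A:main}.

\begin{theorem}\label{T:main}
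If a ladder exists, then uniqueness in law holds. If the ladder has $r=0$, then every solution $X$ has two further properties:
\begin{enumerate}
\item[(i)] any $\R^d$-valued process with the same joint moments as $X$ has the same finite-dimensional distributions;
\item[(ii)] the path polynomials are dense in $L^p(\sigma(X))$ for $1\le p<\infty$.
\end{enumerate}
For $r>0$, properties (i) and (ii) hold for the pair $(X,W)$, where $W$ is an $r$-dimensional Brownian motion with $\d\langle X,W^j\rangle=\xi_j(X)\,\d t$, defined on an extension of the probability space.
\end{theorem}

The layers can often be taken to be blocks of coordinates.

\begin{corollary}\label{C:blocks}
Write $x=(x^1,\dots,x^m)$ in blocks. Let $\xi_1,\dots,\xi_r$ be affine maps satisfying (L0). Suppose that the $k$th blocks of $b,\xi_1,\dots,\xi_r$ depend only on $x^1,\dots,x^k$, and that the diagonal blocks of $\widehat a$ satisfy
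\[
\tr\widehat a_{kk}(x)\le C\big(1+|x^1|+\dots+|x^{k-1}|\big)^2\big(1+|x^k|\big)\qquad\text{on }E.
\]
Then uniqueness in law holds.
\end{corollary}

\begin{proof}
Take $Q_k(x)=x^k$, and let $A_{kj}$ be the $k$th diagonal block of $D\xi_j$. Then $DQ_k\xi_j-A_{kj}Q_k$ is an affine function of $x^1,\dots,x^{k-1}$, and (L1) and (L2) follow.
\end{proof}

The case $m=1$, $r=0$ is the linear growth criterion \cite[Theorem~4.2]{FL}. Already $m=1$, $r>0$ gives uniqueness on any state space whenever
\[
a=\widehat a+\sum_j\xi_j\xi_j^\top,
\]
with affine $\xi_j$ and with $\widehat a$ positive semidefinite and of linear growth on $E$.

Our second result applies to every polynomial diffusion. Its proof is in Appendix~\ref{A:C1}.

\begin{theorem}\label{T:C1}
Let $E$ be closed, and let $(P_t)$ be a semigroup of Markov kernels on $E$ such that, for each $x\in E$, the measures $P_t(x,\cdot)$ are the marginals of some solution starting at $x$. Suppose that for every $f\in C_c^\infty(\R^d)$, the function $(t,x)\mapsto P_tf(x)$ extends to a continuous function on $\R_+\times\R^d$ whose gradient in $x$ exists and is jointly continuous. Then uniqueness in law holds.
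\end{theorem}

\section{Existence}\label{S:exist}

The existence theorems of \cite{FL,ABI} take the state space as given and ask for solutions from all of its points. One might hope for a criterion in terms of $a$, $b$ and one initial value, with the largest possible state space $E=\{a\in\S^d_+\}$. No effective criterion of this kind exists. The proof is in Appendix~\ref{A:undec}.

\begin{theorem}\label{T:undecidable}
There is no algorithm that takes $a$, $b$ with rational coefficients and a rational point $x$, and decides whether \eqref{eq:SDE} has a solution with $X_0=x$ and values in $\{a\in\S^d_+\}$. This remains true if $\{a\in\S^d_+\}$ is required to be a half-space.
\end{theorem}

\section{Examples}\label{S:ex}

\subsection{Layered Wishart models}

Let $E=\S^{n_1}_+\times\dots\times\S^{n_m}_+$ and consider
\begin{align*}
\d Z^k={}&\beta_k(Z^1,\dots,Z^k)\,\d t+\sqrt{Z^k}\,\d B^k\sqrt{\Sigma_k}+\sqrt{\Sigma_k}\,(\d B^k)^\top\sqrt{Z^k}\\
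&+\sum_{j=1}^r\big(C_{kj}Z^k+Z^kC_{kj}^\top\big)\,\d W^j .
\end{align*}
Here $\beta_k$ is affine, $\Sigma_k=\Sigma_k(Z^1,\dots,Z^{k-1})$ is affine and positive semidefinite on $E$, and $B^1,\dots,B^m,W$ are independent Brownian motions. This is a polynomial diffusion.

Let $\xi_j$ be the coefficient of $\d W^j$. Then $\tr\widehat a_{kk}\le C|Z^k|\,|\Sigma_k|$, so Corollary~\ref{C:blocks} gives uniqueness in law whenever a solution exists. The matrices $\Sigma_k$ and $Z^k_0$ may have any rank, and the process may hit or stay on any stratum of the boundary.

\subsection{Half-cylinders}

\begin{proposition}
Let $E=K\times\R_+$, where $K\subset\R^{d-1}$ is an arbitrary compact set. If a solution exists from every point of $E$, then uniqueness in law holds.
\end{proposition}

\begin{proof}
Write $x=(y,z)$. If $p$ is a polynomial in $y$, then $\e^{t\Gcal}p$ is bounded on $E$ by \eqref{eq:moment}, hence independent of $z$ on $E$. Differentiating at $t=0$ shows that $b_y$ and $a_{yy}$ are independent of $z$ on $E$.

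By \cite[Theorem~5.1]{FL}, or directly because a nonnegative It\^o process has no volatility at zero, $a_{zz}$ and $a_{yz}$ vanish on $K\times\{0\}$. Moreover $|a_{yz}|^2\le Ca_{zz}$ on $E$. Therefore, on $E$,
\[
a_{zz}=\alpha z^2+z\,\phi(y),\qquad a_{yz}=z\,\eta(y),
\]
with affine $\phi$ and $\eta$, and with $\alpha\ge0$ and $\phi\ge0$ on $K$.

If $\alpha=0$, then $a$ has linear growth. If $\alpha>0$, set $\xi=(\eta(y)/\sqrt\alpha,\sqrt\alpha\,z)$. Then $a-\xi\xi^\top$ is block diagonal, with blocks $a_{yy}-\eta\eta^\top/\alpha$ and $z\phi(y)$. The first block is the limit as $z\to\infty$ of the Schur complement of $a_{zz}$ in $a$, so it is positive semidefinite. In both cases Corollary~\ref{C:blocks} applies with $m=1$.
\end{proof}

\subsection{A determinate process with indeterminate marginals}

Let $W$ and $B$ be independent Brownian motions, $Y_t=\int_0^tW_s^3\,\d B_s$, and $X=(W,W^2,W^3,Y)$. This is a polynomial diffusion on $E=\{x_2=x_1^2,\ x_3=x_1^3\}\subset\R^4$, with
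\[
b=(0,1,3x_1,0)^\top,\qquad a=vv^\top+x_3^2e_4e_4^\top,\qquad v=(1,2x_1,3x_2,0)^\top.
\]
The maps $Q_1=x_1$ and $Q_2=x_4$ form a ladder with $r=0$. Hence the law of $X$ is determined by its joint moments. This conclusion cannot be reached one finite-dimensional distribution at a time.

\begin{proposition}\label{P:indet}
For any $0<t_1<\dots<t_n$, the law of $(X_{t_1},\dots,X_{t_n})$ is not determined by its moments.
\end{proposition}

\begin{proof}
Put $t_0=0$ and $\Delta=t_n-t_{n-1}$. Condition on $W_{t_1},\dots,W_{t_n}$ and $Y_{t_1},\dots,Y_{t_{n-1}}$, and work on the event $\{|W_{t_{n-1}}|\le1,\ |W_{t_n}|\le1\}$. The increment $Y_{t_n}-Y_{t_{n-1}}$ is then a centered Gaussian mixture with variance $A=\int_{t_{n-1}}^{t_n}W_s^6\,\d s$, where $W$ is a Brownian bridge.

The time average $\overline W$ of the bridge is Gaussian with mean in $[-1,1]$ and variance $\Delta/12$, and $A\ge\Delta\overline W^6$. Thus $\P(A\ge|y|^{3/2})\ge c\,\e^{-C|y|^{1/2}}$. By the Cauchy--Schwarz inequality, the conditional density $f$ of the increment satisfies
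\[
f(y)\ge\frac{\e^{-|y|^{1/2}/2}}{\sqrt{2\pi}}\,\frac{\P(A\ge|y|^{3/2})^2}{\E[A^{1/2}]}\ge c'\e^{-C'|y|^{1/2}},
\]
uniformly on the conditioning event.

The function $g(y)=\e^{-|y|^{2/3}}\cos(\sqrt3\,|y|^{2/3})$, familiar from \cite{Berg}, has vanishing moments. Indeed, it is even, and its moment of order $2k$ is the real part of $3\,\Gamma(3k+\frac32)(1-i\sqrt3)^{-(3k+3/2)}$, which is purely imaginary. For small $\varepsilon>0$ we have $f+\varepsilon g\ge0$. Replacing $f$ by $f+\varepsilon g$ on the conditioning event changes the law but none of its moments.
\end{proof}

\section{Polynomial pricing in finance}\label{S:fin}

Consider a model with state price density $\zeta_t=\e^{-\alpha t}p(X_t)$, where $p$ is a polynomial that is positive on $E$, as in \cite[Section~7]{FL}. Suppose a ladder exists. By Theorem~\ref{T:main}, the price $\E[\zeta_TC]/\zeta_0$ of any square-integrable payoff $C$ of the path up to time $T$ is determined by the model parameters.

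The price can also be recovered from the moment formula. The proof of Theorem~\ref{T:main} applies equally on $[0,T]$. So there are path polynomials $F_n$ in $(X_t,W_t)_{t\le T}$ with $F_n\to C$ in $L^2$. Each $\E[\zeta_TF_n]$ is given by matrix exponentials through \eqref{eq:moment}, and
\[
\big|\E[\zeta_TC]-\E[\zeta_TF_n]\big|\le\|\zeta_T\|_2\,\|C-F_n\|_2\to0.
\]
Intermediate dates may be needed even for European payoffs. In the proof of Proposition~\ref{P:indet}, the bounded function $g/f$, cut off to the conditioning event, is orthogonal to all polynomials in $X_{t_1},\dots,X_{t_n}$. No fixed finite set of dates suffices in that model.

\appendix

\section{Proof of Theorem~\ref{T:main}}\label{A:main}

Let $X$ be a solution.

\paragraph{Step 1: the auxiliary Brownian motion.}
By (L0), the $d\times(r+d)$ matrix $\sigma=(\xi_1,\dots,\xi_r,\widehat a^{1/2})$ satisfies $\sigma\sigma^\top=a$ on $E$. A continuous local martingale with quadratic variation $\int\sigma\sigma^\top\d t$ is, on an extension of the probability space, the integral of $\sigma$ against a Brownian motion \cite[Theorem~II.7.1$'$]{IW}. Hence there are independent Brownian motions $W$ and $B$ with
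\[
\d X=b(X)\,\d t+\sum_{j=1}^r\xi_j(X)\,\d W^j+\widehat a(X)^{1/2}\,\d B.
\]
The pair $(X,W)$ has drift $(b,0)$ and diffusion matrix
\[
\begin{pmatrix}a&\xi\\ \xi^\top&I_r\end{pmatrix},\qquad \xi=(\xi_1,\dots,\xi_r).
\]
It is therefore a polynomial diffusion, and its joint moments depend only on $a$, $b$, $\xi$ and $X_0$.

Let $\P$ be the law of $(X,W)$ on $\Omega=C(\R_+,\R^{d+r})$, and let $\Acal$ be the algebra of path polynomials on $\Omega$. We apply Theorem~\ref{T:local} to the families
\[
\Ucal_1=\{W^j_t\},\qquad \Ucal_{k+1}=\{Q^i_k(X_t)\}\quad(1\le k\le m),\qquad \Ucal_{m+2}=\{X^i_t\},
\]
where $t$ ranges over $\R_+$ and $i,j$ over the components. Together they generate the Borel $\sigma$-field. The elements of $\Ucal_1$ are Gaussian, so they have exponential moments.

\paragraph{Step 2: the layers.}
Fix $k$, and write $Q=Q_k$, $A_j=A_{kj}$ and $e_j=DQ\,\xi_j-A_jQ$. Let $\Phi$ solve the linear equation
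\[
\d\Phi=\sum_jA_j\Phi\,\d W^j,\qquad\Phi_0=I.
\]
Then $\Phi$ is a measurable functional of $W$. It is invertible, with
\[
\d\Phi^{-1}=\Phi^{-1}\sum_j\big(A_j^2\,\d t-A_j\,\d W^j\big).
\]
Set $Y=\Phi^{-1}Q(X)$. The product rule gives
\begin{equation}\label{eq:Y}
\d Y=\Phi^{-1}\Big[\Big(\Gcal Q-\sum_jA_je_j\Big)\d t+\sum_je_j\,\d W^j+DQ\,\widehat a^{1/2}\,\d B\Big],
\end{equation}
with all coefficients evaluated at $X$. Define
\[
\tau_l=\inf\{t\ge0:\rho_{k-1}(X_t)+|\Phi_t|+|\Phi_t^{-1}|\ge l\}.
\]
On $[0,\tau_l)$ we have $\rho_k(X)\le l(1+|Y|)$. By (L1) and \eqref{eq:Y}, the drift of $Y$ and the trace of its covariance rate are bounded there by $C_l(1+|Y|)$. Since $|Q(X_t)|\le l|Y_t|$ on $\{\tau_l>t\}$, Lemma~\ref{L:exp} yields $\varepsilon>0$ with
\[
\E\big[\e^{\varepsilon|Q(X_t)|}\oo_{\{\tau_l>t\}}\big]<\infty.
\]
Up to a null set, the event $\{\tau_l>t\}$ is determined by the paths of $W,Q_1(X),\dots,Q_{k-1}(X)$. It thus agrees almost surely with an event in $\Dcal_k=\sigma(\Ucal_1\cup\dots\cup\Ucal_k)$. Its probability tends to one as $l\to\infty$, by continuity of the paths. So the elements of $\Ucal_{k+1}$ have exponential moments locally on $\Dcal_k$.

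By (L2), $X_t$ is bounded on the event $\{\rho_m(X_t)\le l\}$, which lies in $\Dcal_{m+1}$. This verifies the hypothesis for $\Ucal_{m+2}$.

\paragraph{Step 3: conclusion.}
By Theorem~\ref{T:local}, $\Acal$ is dense in $L^p(\P)$, and $\P$ is the only law on $\Omega$ with its joint moments. Step~1 turns any other solution with the same initial value into a pair with the same joint moments. This proves uniqueness in law.

Finally, let $\Xi$ be any process with the joint moments of $(X,W)$. Then $\E|\Xi_t-\Xi_s|^4\le C_T|t-s|^2$ for $s,t\le T$, because this bound holds for $(X,W)$. By Kolmogorov's criterion, $\Xi$ has a continuous modification, whose law must be $\P$. When $r=0$ there is no $W$, and we obtain (i) and (ii) as stated. \qed

\section{Proof of Theorem~\ref{T:C1}}\label{A:C1}

The idea is that over a time step $\tau$, polynomials of degree of order $1/\tau$ do not yet feel the tails.

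\begin{lemma}\label{L:tail}
For each $R\ge1$ there are $\gamma,\kappa>0$ with the following property. Let $\tau$ be small enough, depending on $R$, and let $n\le\gamma/\tau$. Then every solution satisfies, on $\{|X_t|\le R\}$,
\[
\E\big[(|X_{t+\tau}|/R)^n\oo_{\{|X_{t+\tau}|>2R\}}\mid\Fcal_t\big]\le\sqrt{2d}\,\e^{-\kappa/(4\tau)}.
\]
\end{lemma}

\begin{proof}
The function $h=(1+|x|^2)^n$ satisfies $\Gcal h\le Cn^2h$, with $C$ independent of $n$. Localization and Fatou's lemma give
\[
\E[(|X_{t+\tau}|/R)^{2n}\mid\Fcal_t]\le2^n\e^{Cn^2\tau}\qquad\text{on }\{|X_t|\le R\}.
\]
The coefficients are bounded on the ball of radius $2R$. For small $\tau$, the exponential martingale inequality therefore gives
\[
\P(|X_{t+\tau}|>2R\mid\Fcal_t)\le2d\,\e^{-\kappa/\tau}
\]
on the same event, for some $\kappa=\kappa(R)>0$. Choose $\gamma$ with $\gamma\log2+C\gamma^2\le\kappa/2$, and apply the Cauchy--Schwarz inequality.
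\end{proof}

Let $X$ be any solution. Fix $s\ge0$, $T>0$, $R\ge1$, and $f\in C_c^\infty(\R^d)$ with $|f|\le1$. For a large integer $N$, set
\[
\tau=T/N,\qquad n=\lfloor\gamma/\tau\rfloor,\qquad t_k=s+k\tau,\qquad u_k=P_{T-k\tau}f.
\]
Then $u_k=P_\tau u_{k+1}$ and $|u_k|\le1$ on $E$.

We use Jackson's theorem in the form of \cite[Theorem~1]{BBL}: a compactly supported $C^1$ function can be approximated on a fixed ball by polynomials of degree $n$, with error at most $C\omega(1/n)/n$, where $\omega$ is the modulus of continuity of its gradient. Apply this to the extensions of $P_tf$, $t\le T$, multiplied by a fixed cutoff function. Their gradients are equicontinuous. We obtain polynomials $p_k$ of degree at most $n$ with
\[
|u_{k+1}-p_k|\le\delta_n\quad\text{and}\quad|p_k|\le K\qquad\text{on }\{|x|\le2R\},
\]
where $n\delta_n\to0$, and $K$ depends on neither $k$ nor $N$.

Chebyshev's inequality for polynomials, applied on lines through the origin, gives $|p_k(x)|\le K(|x|/R)^n$ for $|x|>2R$. By Lemma~\ref{L:tail}, on $\{|X_{t_k}|\le R\}$,
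\[
\E\big[|u_{k+1}-p_k|(X_{t_{k+1}})\mid\Fcal_{t_k}\big]\le\eta_\tau:=\delta_n+(1+K)\sqrt{2d}\,\e^{-\kappa/(4\tau)}=o(\tau).
\]
The same bound holds for $P_\tau|u_{k+1}-p_k|(x)$ when $x\in E$ and $|x|\le R$, since $P_\tau(x,\cdot)$ is a marginal of a solution. By \eqref{eq:moment},
\[
\E[p_k(X_{t_{k+1}})\mid\Fcal_{t_k}]=(\e^{\tau\Gcal}p_k)(X_{t_k})=P_\tau p_k(X_{t_k}).
\]
Consequently,
\[
\big|\E[u_{k+1}(X_{t_{k+1}})\mid\Fcal_{t_k}]-u_k(X_{t_k})\big|\le2\eta_\tau\qquad\text{on }\{|X_{t_k}|\le R\}.
\]
Sum these inequalities up to the first $k$ with $|X_{t_k}|>R$, or up to $N$ if there is none. For every $D\in\Fcal_s$ we get
\[
\big|\E\big[(f(X_{s+T})-P_Tf(X_s))\oo_D\big]\big|\le2N\eta_\tau+2\,\P\Big(\sup_{t\le s+T}|X_t|>R\Big).
\]
Let $N\to\infty$ and then $R\to\infty$. It follows that $X$ is Markov with semigroup $(P_t)$, which determines its law. \qed

\section{Proof of Theorem~\ref{T:undecidable}}\label{A:undec}

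No algorithm decides whether a polynomial with integer coefficients has an integer zero \cite{Mat}. We reduce this problem to ours. Let $P\in\Z[y_1,\dots,y_k]$ have degree $D\ge1$, and let
\[
H(w)=w_0^D\,P(w_1/w_0,\dots,w_k/w_0),\qquad w\in\R^{k+1},
\]
be its homogenization. Compute an integer $c\ge1$ such that $\sum_i|\partial_iH(v)|\le c(1+|w|^2)^D$ whenever $\max_i|v_i-w_i|\le1$. Set $g(w)=8c(1+|w|^2)^D$ and
\[
F(w)=g(w)^2\sum_{i=0}^k\sin^2w_i+4(w_0-3)^2+4H(w)^2-1.
\]

We claim that $F\ge0$ everywhere if and only if $P$ has no integer zero. If $P(y)=0$ with $y\in\Z^k$, then $F(\pi,\pi y)=4(\pi-3)^2-1<0$. Conversely, suppose $F(w)<0$. Then $|\sin w_i|<1/g(w)$ for all $i$, so there is $v\in\pi\Z^{k+1}$ with
\[
\max_i|v_i-w_i|\le2/g(w)\le1/4.
\]
Since $|w_0-3|<1/2$, we have $v=(\pi,\pi y)$ with $y\in\Z^k$. Moreover,
\[
\pi^D|P(y)|=|H(v)|\le|H(w)|+\tfrac14<1,
\]
so $P(y)=0$. This proves the claim.

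Let $\Psi(w)$ be the vector of all monomials in $w_i,\cos w_i,\sin w_i$ up to a degree large enough that $F=\ell^\top\Psi$ for an integer vector $\ell\ne0$. There are computable integer matrices $A_i$ with $\partial_i\Psi=A_i\Psi$. For $x=(u,z)$ with $z\in\R$, define
\[
b(x)=\begin{pmatrix}\frac12\sum_iA_i^2u\\0\end{pmatrix},\qquad
a(x)=\begin{pmatrix}\sum_iA_iuu^\top A_i^\top&0\\0&\ell^\top u\end{pmatrix}.
\]
Then $\{a\in\S^d_+\}$ is the half-space $\{\ell^\top u\ge0\}$. Take the initial value $(\Psi(0),0)$, which has integer entries.

If $F\ge0$, then $\big(\Psi(W),\int F(W)^{1/2}\,\d B\big)$ is a solution, for independent Brownian motions $W$ and $B$. Conversely, let $(U,Z)$ be a solution. On an extension of the probability space, $U$ solves the linear equation
\[
\d U=\tfrac12\sum_iA_i^2U\,\d t+\sum_iA_iU\,\d W^i,\qquad U_0=\Psi(0),
\]
whose only solution is $\Psi(W)$. Hence $F(W_1)=\ell^\top U_1\ge0$ almost surely, and $F\ge0$ by continuity. Thus a solution exists if and only if $P$ has no integer zero. \qed

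\begin{thebibliography}{99}

\bibitem{ABI} E.~Abi Jaber, B.~Bouchard and C.~Illand. Stochastic invariance of closed sets with non-Lipschitz coefficients. \emph{Stochastic Process. Appl.} 129, 2019.

\bibitem{BBL} T.~Bagby, L.~Bos and N.~Levenberg. Multivariate simultaneous approximation. \emph{Constr. Approx.} 18, 2002.

\bibitem{Berg} C.~Berg. The cube of a normal distribution is indeterminate. \emph{Ann. Probab.} 16, 1988.

\bibitem{CKT} C.~Cuchiero, M.~Keller-Ressel and J.~Teichmann. Polynomial processes and their applications to mathematical finance. \emph{Finance Stoch.} 16, 2012.

\bibitem{DP} D.~Dawson and E.~Perkins. On the uniqueness problem for catalytic branching networks and other singular diffusions. \emph{Illinois J. Math.} 50, 2006.

\bibitem{Doss} H.~Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13, 1977.

\bibitem{FL} D.~Filipovi\'c and M.~Larsson. Polynomial diffusions and applications in finance. \emph{Finance Stoch.} 20, 2016.

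\bibitem{IW} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. North-Holland, 1981.

\bibitem{KK} J.~Kallsen and P.~Kr\"uhner. On uniqueness of solutions to martingale problems: counterexamples and sufficient criteria. \emph{Electron. J. Probab.} 25, 2020.

\bibitem{Laczkovich} M.~Laczkovich. The removal of $\pi$ from some undecidable problems involving elementary functions. \emph{Proc. Amer. Math. Soc.} 131, 2003.

\bibitem{Marshall} M.~Marshall. Application of localization to the multivariate moment problem. \emph{Math. Scand.} 115, 2014.

\bibitem{Mat} Y.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{Nussbaum} A.~E. Nussbaum. Quasi-analytic vectors. \emph{Ark. Mat.} 6, 1965.

\bibitem{Petersen} L.~C. Petersen. On the relation between the multidimensional moment problem and the one-dimensional moment problem. \emph{Math. Scand.} 51, 1982.

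\bibitem{PS} M.~Putinar and K.~Schm\"udgen. Multivariate determinateness. \emph{Indiana Univ. Math. J.} 57, 2008.

\bibitem{Richardson} D.~Richardson. Some undecidable problems involving elementary functions of a real variable. \emph{J. Symbolic Logic} 33, 1968.

\bibitem{Sussmann} H.~Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6, 1978.

\bibitem{XX} J.~Xiong and W.~Xu. Pathwise uniqueness for cyclically catalytic branching diffusions. arXiv:2607.22220, 2026.

\end{thebibliography}

\end{document}
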